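# The exact rate of local convergence of random quadrangulations and Boltzmann planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ménard proved that uniform quadrangulations with $n$ faces converge locally to the infinite quadrangulation of Chassaing and Durhuus. Curien and Le Gall extended the convergence to balls of radius $o(n^{1/4})$. We show that the total variation distance between the balls of radius $r$ has exact order $\min(1,r^4/n)$, uniformly in $r$ and $n$. This also holds jointly with the first $r^2$ generations of the coding trees. More generally, we find the exact order for all critical bipartite Boltzmann maps with finite variance. The rate at fixed radius is $1/n$ if and only if a third moment is finite, and in that case we identify the first-order term.

## 1. Introduction

For a rooted planar map $m$ and $r\ge1$, let $B_r(m)$ be the union of the faces having a vertex at distance less than $r$ from the root vertex, viewed as a rooted map. The local distance is
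$$d_{\rm loc}(m,m')=\big(1+\sup\{r:B_r(m)=B_r(m')\}\big)^{-1},\qquad \sup\emptyset=0 .$$
Let $\omega_n$ be a uniform well-labelled tree with $n$ edges, and let $\omega_\infty$ be its local limit, constructed by Chassaing and Durhuus [7]. Write $[\omega]_k$ for the labelled tree $\omega$ cut at generation $k$, and $\Phi$ for Schaeffer's correspondence. Then $Q_n=\Phi(\omega_n)$ is a uniform quadrangulation with $n$ faces. Put $Q_\infty=\Phi(\omega_\infty)$.

### Previous results

* Following Angel and Schramm [2], Krikun [12] proved that $Q_n$ has a local limit. Ménard [15, Theorem 4] proved that this limit is $Q_\infty$. Thus $d_{\rm TV}(B_r(Q_n),B_r(Q_\infty))\to0$ for each fixed $r$.
* Curien and Le Gall [10, Section 4] proved that this distance still tends to $0$ when $r=o(n^{1/4})$. This is the strongest form of the convergence that I know of.
* Björnberg and Stefánsson [3] and Stephenson [16] proved convergence at fixed radius for Boltzmann maps.
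* Comparisons up to constant factors between hulls in finite and infinite maps appear in [11, 13].

None of these statements gives a rate of convergence.

### New results

We write $f\asymp g$ if $cg\le f\le Cg$ for positive constants $c,C$ depending only on the model.

**Theorem 1.** *Uniformly in $n\ge1$ and $r\ge1$,*
$$d_{\rm TV}\big(B_r(Q_n),B_r(Q_\infty)\big)\asymp 1\wedge\frac{r^4}{n}.$$
*The total variation distance between the pairs $([\omega_n]_{r^2},B_r(Q_n))$ and $([\omega_\infty]_{r^2},B_r(Q_\infty))$ has the same order. The Prokhorov distance for $d_{\rm loc}$ between the laws of $Q_n$ and $Q_\infty$ is $\asymp n^{-1/5}$.*

Now let $(q_k)_{k\ge1}$ be nonnegative weights, and give a bipartite map the weight $w(m)=\prod_f q_{\deg(f)/2}$, the product being over faces. Throughout, the weights are **critical with finite variance**. This means that for some $Z>1$,
$$\mu(0)=Z^{-1},\qquad \mu(k)=Z^{k-1}\binom{2k-1}{k}q_k\quad(k\ge1)$$
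is the law of a random variable $\xi$ with $\mathbb E\xi=1$ and $\mathbb E\xi^2<\infty$. Let $d=\gcd\{k-1:q_k>0\}$.

Let $M_n$ be a map with $n+1$ vertices sampled proportionally to $w$. We always take $n\equiv1 \pmod d$ and $n\geq n_0$, where $n_0$ depends only on the weights. Let $M_\infty$ be the local limit of $M_n$. The class contains uniform $2k$-angulations for all $k\geq2$. For quadrangulations, $q_2=1/12$, $Z=2$ and $Q_n=M_{n+1}$ in law. Put
$$D_n(r)=d_{\rm TV}\big(B_r(M_n),B_r(M_\infty)\big),\qquad \delta_n=\mathbb E\Big[\xi\Big(1\wedge\frac{\xi^2}{n}\Big)\Big].$$

**Theorem 2.** *Uniformly in $n\ge n_0$ and $r\ge1$,*
$$D_n(r)\asymp 1\wedge\Big(\frac{r^4}{n}+r^2\delta_n\Big).$$
*The Prokhorov distance between the laws of $M_n$ and $M_\infty$ is $\asymp n^{-1/5}+\delta_n^{1/3}$.*

We have $c/n\le\delta_n\le C/\sqrt n$ and $n\delta_n\uparrow\mathbb E\xi^3$. Hence $D_n(r_n)\to0$ if and only if $r_n=o(n^{1/4})$. The rate $1\wedge (r^4/n)$ holds if and only if $\mathbb E\xi^3<\infty$. If $\mathbb P(\xi>k)\asymp k^{-\alpha}$, then $\delta_n\asymp n^{-(\alpha-1)/2}$ for $2<\alpha<3$, and $\delta_n\asymp(\log n)/n$ for $\alpha=3$.

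To state the first-order term, let
$$\zeta=\sum_{i=1}^{\Gamma}(\xi'_i-1).$$
Here $\mathbb P(\Gamma=j)=\mu(0)(1-\mu(0))^j$ for $j\ge0$, each $\xi_i'$ has the law of $\xi$ given $\xi\ge1$, and all these variables are independent. Then $X=\zeta-1$ has mean $0$ and variance $s^2\in(0,\infty)$. If $\mathbb E\xi^3<\infty$, put $\kappa=\mathbb EX^3$ and
$$\chi(p,v)=\frac52v-\frac{p^2-1}{2s^2}+\frac{\kappa\,(p-1)}{2s^4}.$$
For quadrangulations $s^2=2$ and $\kappa=6$, so $\chi(p,v)=\frac52v-\frac14(p-1)(p-2)$.

**Theorem 3.** *Assume $\mathbb E\xi^3<\infty$ and fix $r$. Let $P$ and $V$ be the half-perimeter and the number of inner vertices of the region of $M_\infty$ explored after $r+1$ layers, as defined in Section 5. Uniformly over all sets $\mathcal B$ of maps,*
$$\mathbb P(B_r(M_n)\in\mathcal B)=\mathbb P(B_r(M_\infty)\in\mathcal B)+\frac1n\,\mathbb E\big[\chi(P,V);\,B_r(M_\infty)\in\mathcal B\big]+o(1/n).$$

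The proofs use Budd's edge peeling [5] and a variant of Angel's peeling by layers [1]. Comparing finite and infinite maps through ratios of partition functions goes back to [2, 12]. We expand this ratio uniformly under a second moment only. Drift estimates then give the upper bound. For the lower bound we exhibit explored regions whose volume is large compared with their squared perimeter, and show that they are visible in a ball. Ménard's theorem is used to identify $Q_\infty$ with $M_\infty$ for quadrangulations.

## 2. Enumeration and peeling

We use three known facts about Boltzmann maps, labelled (F1)–(F3). Put
$$\gamma=4Z,\qquad a(\ell)=4^{-\ell}\binom{2\ell}{\ell}\asymp(\ell+1)^{-1/2},\qquad h(\ell)=2\ell\, a(\ell)\asymp\sqrt\ell .$$
A map has *perimeter* $2\ell$ if its root face has degree $2\ell$. That face is then left out of the weight. Let $W(\ell,v)$ be the total weight of maps of perimeter $2\ell$ with $v$ vertices, with $W(0,v)=\mathbf 1_{v=1}$. Let $W(\ell)=\sum_vW(\ell,v)$.

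**(F1)** (The Bouttier–Di Francesco–Guitter bijection [4]; see also [5, 9].) For $0\le z\le1$,
$$\sum_v vW(\ell,v)z^{v-1}=\binom{2\ell}{\ell}R(z)^\ell,$$
where $R(z)$ is the smallest nonnegative solution of $R=z+\sum_k\binom{2k-1}{k}q_kR^k$.

The function $y=R/Z$ satisfies $y(1)=1$ and $y=zF(y)$, where
$$F(y)=\frac{\mu(0)}{1-\sum_{k\ge1}\mu(k)y^{k-1}}=\mathbb E\,y^\zeta .$$
Let $S_N$ be a sum of $N$ independent copies of $X$. Lagrange inversion gives
$$W(\ell,N+1)=\frac{\gamma^\ell h(\ell)}{2N(N+1)}\,\mathbb P(S_N=-\ell)\qquad(\ell,N\ge1).\tag{1}$$

We recall peeling from [6, Section 2.2]. Open the root edge into a root face of degree two. This does not change $D_n(r)$.

An *explored map* $e$ is a finite map with one *hole*, which is a distinguished face bounded by a simple cycle of length $2p(e)$. Its *inner* vertices are those not on the hole, and $v(e)$ is their number. The hole is left out of $w(e)$.

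We write $e\subset m$ if $m$ is obtained by gluing into the hole a map $u$ of perimeter $2p(e)$, whose boundary need not be simple. Then $u$ is unique, and $|m|=v(e)+|u|$, where $|\cdot|$ counts vertices. Equivalently, $e$ is obtained by gluing faces of $m$ along a connected set of dual edges incident to the root face. The natural map $e\to m$ may identify vertices and edges of the hole, but each inner vertex has all its edges and faces in $e$.

An exploration starts from the root face $e_0$, for which $(p,v)=(1,0)$. At each step an *algorithm* chooses an edge of the hole as a function of the past. Peeling this edge has one of two kinds of outcome.

* A new face of degree $2k$ is attached to it. Then $(p,v)$ becomes $(p+k-1,v)$.
* It is glued to another edge of the hole. This splits off, on the left or on the right, a second hole of perimeter $2\ell$ with $0\le\ell\le p-2$. The two holes share no vertex. The second is filled with a finite map $u_1$, and $(p,v)$ becomes $(p-\ell-1,v+|u_1|)$.

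**(F2)** ([3, 16] and [5]; see [6, Section 2.2] and [9].) The local limit $M_\infty$ exists and is one-ended. When it is explored by any algorithm, the conditional probabilities of these outcomes given the past are respectively
$$q_k\gamma^{k-1}\frac{h(p+k-1)}{h(p)}\qquad\text{and, for each side,}\qquad w(u_1)\gamma^{-\ell-1}\frac{h(p-\ell-1)}{h(p)}.$$

**(F3)** (Marzouk [14].) A constant multiple of $n^{-1/4}M_n$ converges in law to the Brownian map for the Gromov–Hausdorff distance. We only use that $n^{-1/4}\operatorname{diam}(M_n)$ is tight.

Write $(e_k)$ for the exploration of $M_\infty$, $(\mathcal F_k)$ for its filtration, and $(P_k,V_k)=(p(e_k),v(e_k))$. By (F2), $(P_k,V_k)$ is a Markov chain whose law does not depend on the algorithm.

A *history* $\eta$ is a finite sequence of outcomes that has positive probability, and $e(\eta)$ is the explored map it produces. Define
$$L_n(p,v)=\frac{W(p,n+1-v)}{\gamma^{p-1}h(p)\,W(1,n+1)}.$$
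By Euler's formula, $p+v\equiv1\pmod d$ for every $e(\eta)$. We only consider such pairs $(p,v)$.

**Lemma 4.** *Fix an algorithm and an almost surely finite stopping time $\tau$, and consider the possible histories $\eta$ up to time $\tau$.*

1. *Almost surely, $M_\infty$ has history $\eta$ if and only if $e(\eta)\subset M_\infty$.*
2. *The events $\{e(\eta)\subset M_n\}$ with $v(e(\eta))\le n/2$ are pairwise disjoint.*
3. *For $e=e(\eta)$ we have $\mathbb P(e\subset M_n)=L_n(p(e),v(e))\,\mathbb P(e\subset M_\infty)$.*

*Proof.* Suppose that $\eta\ne\eta'$ and that $e(\eta),e(\eta')\subset m$. Neither history extends the other. So they reach a common explored map $e$, peel the same edge, and have different outcomes.

Let $u$ fill the hole of $e$ in $m$. If the peeled edge borders an internal face of $u$, only one outcome is compatible with $m$. Hence the edge is a bridge separating $u$ into two maps $u_1,u_2$, and one history fills in $u_1$ while the other fills in $u_2$. Therefore
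$$v(e(\eta))+v(e(\eta'))\ge v(e)+|u_1|+|u_2|=|m|.$$
This proves 2. It is impossible for infinite $m$, which proves 1.

Multiplying the probabilities in (F2) gives $\mathbb P(e\subset M_\infty)=w(e)\gamma^{p-1}h(p)$. Uniqueness of the filling gives $\mathbb P(e\subset M_n)=w(e)W(p,n+1-v)/W(1,n+1)$. This proves 3. ∎

## 3. The likelihood ratio

**Proposition 5.** *There are numbers $\beta_n$ with*
$$c\delta_n-C/n\le\beta_n\le C\delta_n\tag{2}$$
*such that, for $p\ge1$ and $0\le v\le2n/3$,*
$$L_n(p,v)=1+(p-1)\beta_n+\frac1n\Big(\frac52v-\frac{p^2-1}{2s^2}\Big)+\frac{p^2+v}{n}\,\varepsilon_n(p,v).\tag{3}$$
*Here $\varepsilon_n(p,v)$ is bounded, and tends to $0$ as $(p^2+v)/n\to0$. If $\mathbb E\xi^3<\infty$, then $n\beta_n\to\kappa/(2s^4)$.*

*Proof.* Let $\varphi(t)=\mathbb Ee^{itX}$. Since $X$ has span $d$, we have $|\varphi(t)|\le e^{-ct^2}$ for $|t|\le\pi/d$. For real $x$ define the real number
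$$g(N,x)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\varphi(t)^Ne^{itx}\,dt .$$
It equals $\mathbb P(S_N=-x)$ for integers $x\equiv N\pmod d$. By (1),
$$L_n(p,v)=\frac{n(n+1)}{(n-v)(n-v+1)}\cdot\frac{g(n-v,p)}{g(n,1)}.\tag{4}$$

*Step 1: the expansion.* Substitute $t=z/\sqrt N$, and use $|1-\varphi(t)|\le Ct^2$ and $1-\varphi(t)\sim s^2t^2/2$. This shows that
$$N^{1/2}g(N,x),\qquad N^{3/2}\partial_x^2g(N,x),\qquad N^{3/2}\big(g(N,x)-g(N+1,x)\big)$$
are bounded uniformly in $N$ and $x$. When $N\to\infty$ and $x/\sqrt N\to0$, dominated convergence shows that they tend respectively to $c_0$, $-c_0/s^2$ and $c_0/2$, where $c_0=d/(s\sqrt{2\pi})$.

Set $\beta_n=\partial_xg(n,0)/g(n,1)$. We have
$$g(n-v,p)-g(n,1)=\sum_{N=n-v}^{n-1}\big(g(N,p)-g(N+1,p)\big)+(p-1)\partial_xg(n,0)+\int_1^p\!\!\int_0^x\partial_x^2g(n,x')\,dx'\,dx.$$
So the second factor in (4) equals
$$1+\frac v{2n}+(p-1)\beta_n-\frac{p^2-1}{2s^2n}$$
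up to an error of the form allowed in (3). This factor is also bounded, and tends to $1$ as $(p^2+v)/n\to0$. The first factor in (4) is $1+2v/n+O(v^2/n^2)$. This proves (3).

*Step 2: truncated moments.* Let $f(x)=x(1\wedge (x^2/n))$ and $\delta_n'=\mathbb Ef(X_+)$. We claim that $\delta'_n\asymp\delta_n$.

The function $f$ is increasing, and $f(\lambda x)\le\lambda^3f(x)$ for $\lambda\ge1$. Hence $f(X_+)\le\Gamma^3\sum_{i\le\Gamma}f(\xi_i')$, so $\delta_n'\le C\delta_n$. Conversely, for $k\ge3$ we have $\mathbb P(X=k-2)\ge\mu(0)\mu(k)$ and $f(k)\le27f(k-2)$. So $\delta_n\le C\delta_n'+8/n$. Since $\delta'_n\ge\mathbb P(X\ge1)/n$, the claim follows.

*Step 3: the size of $\beta_n$.* As $\mathbb EX=0$ and $X\ge-1$, for $t>0$ we have
$$-\operatorname{Im}\varphi(t)=\psi(t)+O(t^3),\qquad\text{where }\ \psi(t)=\mathbb E[tX_+-\sin(tX_+)].$$
Since $x-\sin x\asymp x(1\wedge x^2)$ for $x\ge0$, Step 2 gives, for $z>0$,
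$$c\,z(1\wedge z^2)\,\delta_n\le\sqrt n\,\psi(z/\sqrt n)\le C\,z(1\vee z^2)\,\delta_n.\tag{5}$$

Write $\operatorname{Im}(\varphi^n)=nK_n\operatorname{Im}\varphi$, where $K_n=\frac1n\sum_{j=0}^{n-1}\varphi^j\bar\varphi^{\,n-1-j}$ is real. We have $K_n(z/\sqrt n)\to e^{-s^2z^2/2}$, and $|K_n(z/\sqrt n)|\le e^{-cz^2}$ for $0\le z\le\pi\sqrt n/d$. Since $\partial_xg(n,0)=-\frac d\pi\int_0^{\pi/d}t\operatorname{Im}(\varphi(t)^n)\,dt$,
$$\sqrt n\,\partial_xg(n,0)=\frac d\pi\int_0^{\pi\sqrt n/d}z\,\sqrt n\,\psi(z/\sqrt n)\,K_n(z/\sqrt n)\,dz+O(1/n).$$
By (5) and dominated convergence, replacing $K_n$ by its limit changes the integral by $o(\delta_n)$. The resulting integral is $\asymp\delta_n$, again by (5). This proves (2).

If $\mathbb E\xi^3<\infty$, then $-\operatorname{Im}\varphi(t)$ is $O(t^3)$, and equals $\kappa t^3/6+o(t^3)$ as $t\to0$. The same substitution gives
$$n^{3/2}\partial_xg(n,0)\to\frac{d\kappa}{6\pi}\int_0^\infty z^4e^{-s^2z^2/2}dz=\frac{c_0\kappa}{2s^4}.\qquad∎$$

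Since $\beta_n\ge-C/n$, we obtain in particular
$$L_n(p,v)\ge1-C\,\frac{p^2+v}{n}\qquad(v\le n/2).\tag{6}$$

## 4. One-step estimates

Under $\mathbb P_p$ the chain $(P_k,V_k)$ starts from $(p,0)$. Put $\Delta=P_1-P_0$.

**Lemma 6.**

* (a) *$(1/P_k)$ is a supermartingale.*
* (b) *$\mathbb E_p\Delta\asymp p^{-1/2}$, $\ \mathbb E_p|\Delta|\le C$, and $\mathbb E_pV_1\le C\sqrt p$.*
* (c) *$\mathbb E_p[\Delta^2\wedge n]\le C(p^{1/2}+n\delta_np^{-1/2})$. If $p\le2A$, then $\mathbb E_p[\Delta;\Delta>A]\le Cp^{-1/2}\,\mathbb E[\xi^2;\xi>A]$.*
* (d) *For $\epsilon\in(0,1]$ and $K\ge1$ there is $c(\epsilon,K)>0$ such that, for all large $A$ and all $p\ge\epsilon A$,*
$$\mathbb P_p\big(\epsilon A/4\le-\Delta\le\epsilon A/2,\ \ KA^2\le V_1\le2KA^2\big)\ge c(\epsilon,K)A^{-3/2}.$$

*Proof.* We start with (d). Consider the pairs $(\ell,v)$ with
$$\epsilon A/4\le\ell+1\le\epsilon A/2,\qquad KA^2\le v\le2KA^2,\qquad v-1\equiv\ell \pmod d.$$
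With constants depending on $\epsilon$ and $K$, there are at least $cA^3$ of them. For each one, (1) and the local central limit theorem give $\gamma^{-\ell}W(\ell,v)\ge cA^{1/2}A^{-4}A^{-1}$. Also $h(p-\ell-1)/h(p)\ge c$, since $\ell+1\le p/2$. Summing in (F2) proves (d).

By (F2), $\mathbb P_p(\Delta=j)=\nu(j)h(p+j)/h(p)$ for $j>-p$, where
$$\nu(j)=q_{j+1}\gamma^j=\frac{\mu(j+1)}{2a(j+1)}\quad(j\ge0),\qquad \nu(-j)=2\gamma^{-j}W(j-1)\quad(j\ge1).$$
For $y=y(z)$, finite variance gives $1-z=(F(y)-y)/F(y)\le C(1-y)^2$. Hence $y(z)\le e^{-c\sqrt{1-z}}$. Integrating (F1) gives, for $\ell\geq1$,
$$\gamma^{-\ell}W(\ell)=a(\ell)\int_0^1y(z)^\ell dz\le C\ell^{-5/2}.$$
So $\nu(-j)\le Cj^{-5/2}$, and
$$\mathbb P_p(\Delta=j)\le C\mu(j+1)\sqrt{\frac{j(p+j)}p}\quad(j\ge1),\qquad \mathbb P_p(\Delta=-j)\le Cj^{-5/2}\sqrt{\frac{p-j}p}\quad(1\le j<p).\tag{7}$$

By (F1), maps of perimeter $2p$ with a marked vertex have total weight $W_\bullet(p)=\gamma^pa(p)$. Deleting the root edge gives Tutte's equation
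$$W_\bullet(p)=\sum_kq_kW_\bullet(p+k-1)+2\sum_{\ell=0}^{p-1}W(\ell)W_\bullet(p-\ell-1).$$
This is Budd's harmonicity relation $a(p)=\sum_{j\ge-p}\nu(j)a(p+j)$. It can be rewritten as
$$\mathbb E_p\frac1{P_1}=\frac1p-\frac{2\nu(-p)}{h(p)},$$
which proves (a).

Inserting the identity $\frac1{P_1}=\frac1p-\frac\Delta{p^2}+\frac{\Delta^2}{p^2P_1}$ gives
$$\mathbb E_p\Delta=\mathbb E_p\frac{\Delta^2}{P_1}+\frac{2p^2\nu(-p)}{h(p)}.$$
The last term lies in $[0,C/p]$. By (7), the other term is at most
$$\frac C{\sqrt p}\Big(\sum_{j\ge1}\mu(j+1)j^2+\sum_{j=1}^{p-1}\frac1{\sqrt{j(p-j)}}\Big)\le\frac {C'}{\sqrt p}.$$
It is positive for every $p$. For large $p$ it is at least $cp^{-1/2}$, by (d) with $A=p$ and $\epsilon=K=1$. Thus $\mathbb E_p\Delta\asymp p^{-1/2}$.

By (7) the negative part of $\Delta$ has bounded mean, so $\mathbb E_p|\Delta|\le C$. Since $h$ is increasing,
$$\mathbb E_pV_1\le2\sum_{\ell<p}\gamma^{-\ell-1}W_\bullet(\ell)\le C\sqrt p .$$
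This proves (b).

For (c), use (7). The values $-p<j\le p$ contribute at most $C\sqrt p$ to $\mathbb E_p[\Delta^2\wedge n]$. For $j\geq p/2$ we have $\mathbb P_p(\Delta=j)\le Cp^{-1/2}j\mu(j+1)$. Both assertions follow. ∎

We will repeatedly *sum drifts* in the following sense. Suppose that $Y_k\ge0$, that $\tau$ is a finite stopping time, and that $\mathbb E[Y_{k+1}-Y_k\mid\mathcal F_k]\le U_k$ on $\{k<\tau\}$, with $U_k\ge0$. Then $\mathbb EY_\tau\le \mathbb EY_0+\mathbb E\sum_{k<\tau}U_k$, by optional stopping and Fatou's lemma.

## 5. The upper bound in Theorem 2

**Layers.** Put $\theta_0=0$. At time $\theta_j$, colour all vertices of the hole red. Then keep peeling edges of the hole that are incident to a red vertex, chosen by any fixed rule. New vertices are uncoloured, and a vertex formed by merging two others is red if either was. Let $\theta_{j+1}$ be the first time at which no red vertex is left on the hole.

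**Lemma 7.** *Let $\eta$ be a history up to time $\theta_{r+1}$. All maps $m$ with $e(\eta)\subset m$ have the same ball $B_r(m)$.*

*Proof.* The root vertex is inner at time $\theta_1$. Suppose that $x$ is inner at time $\theta_j$. Then every face of $m$ at $x$ has been discovered, and each vertex of such a face is inner or red. So all these vertices are inner at time $\theta_{j+1}$.

By induction, the vertices of $m$ at distance less than $r$ from the root are inner at time $\theta_r$, and all vertices of $B_r(m)$ are inner at time $\theta_{r+1}$. Filling the hole changes nothing at inner vertices, so $B_r(m)=B_r(e(\eta))$. ∎

**Lemma 8.** *Conditionally on $\mathcal F_{\theta_j}$, with $p=P_{\theta_j}$, we have $\mathbb P(\theta_{j+1}-\theta_j>k)\le Ce^{-ck/p}$ and*
$$\mathbb E\sum_{\theta_j\le k<\theta_{j+1}}P_k^{-1/2}\le Cp^{1/2},\qquad \mathbb E\sum_{\theta_j\le k<\theta_{j+1}}P_k^{1/2}\le Cp^{3/2}.\tag{8}$$

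*Proof.* The number of red vertices on the hole starts at $2p$ and does not increase during the layer. Let $p'$ be the current half-perimeter, and let $x$ be a red endpoint of the peeled edge.

If $p'\ge2$, then with probability $\gamma^{-1}h(p'-1)/h(p')\ge c$ the two edges of the hole at $x$ are glued together, which makes $x$ inner. If $p'=1$, the half-perimeter increases with probability $1-\mu(1)>0$.

So in any two consecutive steps the number of red vertices on the hole decreases with conditional probability at least $c$. The length of the layer is thus stochastically dominated by twice a sum of $2p$ independent geometric variables with a fixed parameter. This gives the tail bound.

By Lemma 6, $\mathbb E_pP_k^{-1}\le1/p$ and $\mathbb E_pP_k\le p+Ck$. By Cauchy–Schwarz, the two expectations in (8) are at most
$$C\sum_{k\geq0}e^{-ck/(2p)}p^{-1/2}\qquad\text{and}\qquad C\sum_{k\geq0}e^{-ck/(2p)}(p+Ck)^{1/2}.\qquad∎$$

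**Lemma 9.** *For all $r\geq1$ and $n$, $\ \mathbb E\big[(P_{\theta_r}^2+V_{\theta_r})\wedge n\big]\le C(r^4+r^2n\delta_n)$.*

*Proof.* Let $x_j=\mathbb EP_{\theta_j}$. Summing the drift of $P$ over a layer, and using (8) and Jensen's inequality, gives $x_{j+1}\le x_j+C\sqrt{x_j}$. Hence $x_j\le C(j+1)^2$.

Let $Y_k=(P_k^2\wedge n)+V_k$ and $\rho=\inf\{k:P_k^2\ge n\}$. If $p^2<n$, then
$$(p+\Delta)^2\wedge n\le p^2+2p\Delta+(\Delta^2\wedge n).$$
This is clear if $\Delta^2\le n$. Otherwise $\Delta>0$, because $\Delta>-p$, and the right side exceeds $n$. So by Lemma 6, on $\{k<\rho\}$,
$$\mathbb E[Y_{k+1}-Y_k\mid\mathcal F_k]\le C\big(P_k^{1/2}+n\delta_nP_k^{-1/2}\big).$$

Put $y_j=\mathbb EY_{\theta_j\wedge\rho}$. By (8) and Jensen's inequality,
$$y_{j+1}\le y_j+C\,\mathbb E\big[P_{\theta_j}^{3/2};\theta_j<\rho\big]+Cn\delta_n\sqrt{x_j}\le y_j+Cy_j^{3/4}+C(j+1)n\delta_n .$$
Thus $y^*=\max_{j\le r}y_j$ is finite and satisfies $y^*\le1+Cr(y^*)^{3/4}+Cr^2n\delta_n$. It follows that $y^*\le C(r^4+r^2n\delta_n)$. Finally, $(P_{\theta_r}^2+V_{\theta_r})\wedge n\le Y_{\theta_r\wedge\rho}$. ∎

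Now let $\tau=\theta_{r+1}$. By Lemmas 4 and 7, for every set $\mathcal B$ of maps,
$$\mathbb P(B_r(M_n)\in\mathcal B)\ge\mathbb E\big[L_n(P_\tau,V_\tau)\mathbf 1_{V_\tau\le n/2};\ B_r(M_\infty)\in\mathcal B\big].\tag{9}$$
Together with (6) and $L_n\ge0$, this gives
$$D_n(r)\le\mathbb E\big(1-L_n(P_\tau,V_\tau)\mathbf 1_{V_\tau\le n/2}\big)_+\le\frac Cn\,\mathbb E\big[(P_\tau^2+V_\tau)\wedge n\big].\tag{10}$$
Lemma 9 now yields the upper bound in Theorem 2.

## 6. The lower bound in Theorem 2

### 6.1 Regions of large volume

**Lemma 10.** *For all large $A$, $\ \mathbb E\sum_{k\ge0}P_k^{-1/2}\mathbf 1_{P_k\le A}\le CA$.*

*Proof.* Since $\mathbb E\xi^2<\infty$, Lemma 6(b),(c) give $\mathbb E_p[\Delta\wedge A]\ge cp^{-1/2}$ for all $p\le2A$, once $A$ is large.

Start from any $p\le A$, and let $\sigma=\inf\{k:P_k\ge2A\}$. For every $t$,
$$\sum_{k<\sigma\wedge t}\big((P_{k+1}-P_k)\wedge A\big)\le3A .$$
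Taking expectations and letting $t\to\infty$ gives $\mathbb E_p\sum_{k<\sigma}P_k^{-1/2}\le CA$.

By Lemma 6(a), after time $\sigma$ the chain returns to $[1,A]$ with conditional probability at most $1/2$. Summing over successive returns proves the lemma. ∎

**Lemma 11.** *For each sufficiently large $K$ there are $\epsilon,c_1>0$ such that the following holds for all large $A$. The time*
$$\tau=\inf\{k:P_k\ge A\text{ or }V_k\ge KA^2\}$$
*is almost surely finite, and the event*
$$G=\{\epsilon A/2\le P_\tau\le A,\ \ KA^2\le V_\tau\le3KA^2\}$$
*has probability at least $c_1$.*

*Proof.* Let $I=\mathbb E\sum_{k<\tau}P_k^{-1/2}$. Lemma 10 gives $I\le CA$, so $\mathbb E\tau<\infty$. Summing the drift of $V$ gives $\mathbb EV_\tau\le CAI\le C_0A^2$, where $C_0$ does not depend on $K$.

If $K\ge2C_0$, Markov's inequality shows that $\mathbb P(P_\tau\ge A)\ge1/2$. Summing the drift of $P$ then gives $A/2\le\mathbb EP_\tau\le1+CI$. Hence $I\ge c_2A$ for large $A$.

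By Lemma 10 we can fix $\epsilon$ so that, for large $A$, the times with $P_k\le\epsilon A$ contribute at most $c_2A/2$ to $I$. Therefore
$$\sum_k\mathbb P(k<\tau,\ P_k\ge\epsilon A)\ge\tfrac12c_2\sqrt\epsilon\,A^{3/2}.$$
On $\{k<\tau,\,P_k\ge\epsilon A\}$, the next step is of the type in Lemma 6(d) with conditional probability at least $c(\epsilon,K)A^{-3/2}$. Such a step implies both $\tau=k+1$ and $G$. These events are disjoint for different $k$, and summing their probabilities proves the lemma. ∎

### 6.2 These regions are visible in a ball

Let $\operatorname{rad}(e)$ be the least integer $R$ such that every face of $e$ other than the hole has a vertex within distance $R$ of the root vertex. Distances here are measured in $e$.

*If $\operatorname{rad}(e)<r$, then the event $\{e\subset m\}$ is determined by $B_r(m)$.* Indeed, the map $e\to m$ does not increase distances. So if $e\subset m$, all the faces and gluings that make up $e$ are present in $B_r(m)$. They are therefore present in every map with the same ball.

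Distances in $e$ can be much larger than in $m$, because the filling of the hole may provide shortcuts. The next lemma handles this by a choice of algorithm.

**Lemma 12.** *Always peel an edge incident to a vertex of the hole that is closest to the root vertex in the current explored map. If $e$ is produced by this algorithm and $e\subset m$ with $m$ finite, then $\operatorname{rad}(e)\le2\operatorname{diam}(m)+1$.*

*Proof.* Put $H=\operatorname{diam}(m)$. At any stage, a path in $m$ that starts at an inner vertex lifts to the explored map up to and including its first non-inner vertex.

At each stage, either the root vertex is on the hole, or we can lift a geodesic from the root vertex towards the unexplored part. So some vertex of the hole is within distance $H$ of the root vertex in the explored map. Later steps do not increase distances. Hence both endpoints of every peeled edge are within distance $H+1$ of the root vertex in $e$. This deals with the root face and with all faces attached to peeled edges.

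Any other face belongs to a filled-in map, all of whose vertices are inner. Let $x$ be a vertex of such a face, and follow a geodesic of $m$ from $x$ to the root vertex. If it meets only inner vertices, it lifts entirely and we are done.

Otherwise its lift first reaches the hole along an edge with exactly one inner endpoint. Every edge of $e$ lies on the hole, or belongs to a filled-in map, or has been peeled. Edges of the first kind have no inner endpoint, and edges of the second kind have two. So this edge has been peeled, and $x$ is within distance $H+(H+1)$ of the root vertex in $e$. ∎

### 6.3 Conclusion

By (2) and (3), we can fix $K$ large enough for Lemma 11 and such that
$$L_n(p,v)-1\ge c(p-1)\delta_n+\frac vn\qquad\text{whenever }Kp^2\le v\le n/2\text{ and }|\varepsilon_n(p,v)|\le1.\tag{11}$$
Use the algorithm of Lemma 12, and take $\tau$ and $G$ from Lemma 11.

Choose $N\equiv1\pmod d$ in $[K'A^2,2K'A^2]$. By (6), if the constant $K'$ is large enough, then $V_\tau\le N/2$ and $L_N(P_\tau,V_\tau)\ge1/2$ on $G$. Lemmas 4 and 12 give, for every $H$,
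$$\mathbb P\big(G,\ \operatorname{rad}(e_\tau)>2H+1\big)\le2\,\mathbb P(\operatorname{diam}M_N>H).$$
So by (F3) there are constants $C_1,A_0$ such that, for $A\ge A_0$, the event
$$G'=G\cap\{\operatorname{rad}(e_\tau)<C_1\sqrt A\}$$
has probability at least $c_1/2$. We may assume $\epsilon A_0\ge4$.

Take $A=b\min(r^2,\sqrt n)$, where $b>0$ is a small constant. We choose $b$ so that $C_1\sqrt A\le r$ and the conditions of (11) hold on $G$. This is possible because $(P_\tau^2+V_\tau)/n\le(3K+1)b^2$ on $G$. We have $A\ge A_0$ whenever $r\ge r_0$ and $n\ge n_0$, for suitable constants $r_0,n_0$.

Consider the event that a map contains $e(\eta)$ for some history $\eta$ in $G'$. It is determined by the ball of radius $r$. So Lemma 4 and (11) give
$$D_n(r)\ge\mathbb E\big[L_n(P_\tau,V_\tau)-1;\,G'\big]\ge c\Big(A\delta_n+\frac{A^2}n\Big)\ge c'\Big(1\wedge\Big(\frac{r^4}n+r^2\delta_n\Big)\Big).$$

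For $r<r_0$, it suffices to show that $D_n(1)\ge c\delta_n$, since $D_n(r)\ge D_n(1)$ and $\delta_n\ge c/n$. Fix $k\ge2$ with $q_k>0$. Attaching one face of degree $2k$ to $e_0$ gives an explored map with $(p,v)=(k,0)$. Following this by $k-1$ gluings with $\ell=0$ gives one with $(p,v)=(1,k-1)$. Both have positive probability and $\operatorname{rad}=0$. By Lemma 4 and Proposition 5 they give, respectively,
$$D_n(1)\ge c\delta_n-C/n\qquad\text{and}\qquad D_n(1)\ge c/n$$
for large $n$. Together these imply $D_n(1)\ge c'\delta_n$. This proves the estimate for $D_n(r)$.

Finally, let $\pi_n$ be the Prokhorov distance. Two maps are at local distance less than $1/r$ exactly when their balls of radius $r$ agree. Hence, for every $r$,
$$\min\big(1/r,D_n(r)\big)\le\pi_n\le\max\big(1/r,D_n(r)\big).$$
For $r=\lceil(n^{-1/5}+\delta_n^{1/3})^{-1}\rceil$ we have $r^5/n+r^3\delta_n\asymp1$, so $D_n(r)\asymp1/r$. This completes the proof of Theorem 2. ∎

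## 7. Proof of Theorem 3

Now $n\delta_n\le\mathbb E\xi^3<\infty$. Letting $n\to\infty$ in Lemmas 6(c) and 9 gives
$$\mathbb E_p\Delta^2\le C\sqrt p,\qquad \mathbb E\big[P_{\theta_j}^2+V_{\theta_j}\big]\le C(j+1)^4.\tag{12}$$
In particular, the drifts of $P_k^2$ and of $V_k$ are at most $C\sqrt{P_k}$. By Proposition 5, $n(L_n(p,v)-1)\to\chi(p,v)$, and $n|L_n(p,v)-1|\le C(p^2+v)$ for $v\le2n/3$.

*The process $\chi(P_k,V_k)$ is a martingale.* Fix a state $(p,v_0)$ and put $N=n-v_0$. Tutte's equation reads
$$W(p,N+1)=\sum_kq_kW(p+k-1,N+1)+\sum_{\ell=0}^{p-1}\sum_{v=1}^NW(\ell,v)\,W(p-1-\ell,N+1-v).$$
By symmetry, the double sum equals twice its part with $v\le N/2$, plus the terms with $v=(N+1)/2$. By (1), the latter are $O(n^{-5})$, whereas $W(1,n+1)\asymp n^{-5/2}$. The terms with $\ell=p-1$ and $v\le N/2$ vanish. Dividing by $\gamma^{p-1}h(p)W(1,n+1)$ and using (F2), we obtain
$$L_n(p,v_0)=\mathbb E_p\big[L_n(P_1,v_0+V_1);\,V_1\le N/2\big]+O(n^{-5/2}).$$
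Subtract $1$, multiply by $n$, and let $n\to\infty$. Since $P_1^2+V_1$ is integrable and $n\mathbf 1_{V_1>N/2}\le3V_1$ for large $n$, dominated convergence gives $\chi(p,v_0)=\mathbb E_p\chi(P_1,v_0+V_1)$.

*Optional stopping applies at $\tau=\theta_{r+1}$.* By Lemma 6(b) and (12), the conditional mean absolute increment of the martingale at time $k$ is at most $CP_k$. Summing the drift of $P^2$ gives $\mathbb E_pP_k^2\le C(p+k)^2$. The Cauchy–Schwarz argument of Lemma 8 then shows that
$$\mathbb E\sum_{\theta_j\le k<\theta_{j+1}}P_k\le C\,\mathbb EP_{\theta_j}^2<\infty .$$
So the total variation of the martingale up to time $\tau$ is integrable, and $\mathbb E\chi(P_\tau,V_\tau)=\chi(1,0)=0$.

By (12) and dominated convergence,
$$n\big(L_n(P_\tau,V_\tau)\mathbf 1_{V_\tau\le n/2}-1\big)\to\chi(P_\tau,V_\tau)\quad\text{in }L^1.$$
Thus (9) gives the formula of Theorem 3 with "$\ge$", uniformly in $\mathcal B$. Applying this to the complement of $\mathcal B$, and using $\mathbb E\chi(P_\tau,V_\tau)=0$, gives the reverse inequality. ∎

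## 8. Proof of Theorem 1

Take the weights of quadrangulations, so that $\delta_n\asymp1/n$. By [15, Theorem 4], $Q_\infty$ has the law of $M_\infty$. Theorem 2 then gives the assertions on balls and on the Prokhorov distance for large $n$.

The finitely many remaining $n$ only affect the constants. Indeed, by (F2) the root degree of $Q_\infty$ is unbounded, so $B_1(Q_n)$ and $B_1(Q_\infty)$ never have the same law.

The lower bound for the pairs follows from the one for balls. It remains to prove the upper bound for the pairs. Let
$$J=\max\big(r,\ 1+\text{the largest label in }[\omega_\infty]_{r^2}\big).$$

**Step 1: $\mathbb P(J>x)\le Ce^{-cx/r}$.** We use the following description of $\omega_\infty$ from [7, Proposition 2.4, Theorem 4.4, Lemma 5.5], which is recalled in [15].

* The labels along the spine form a Markov chain $(\Lambda_k)$ on the positive integers, started at $1$. Its steps lie in $\{-1,0,1\}$, and its mean step at $l$ is $O(1/l)$.
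* Given the spine, two independent trees hang from each spine vertex. Each is a critical geometric Galton–Watson tree with independent uniform label increments in $\{-1,0,1\}$, conditioned to have positive labels.
* When the root label is $l$, the conditioning event has probability $1-\frac2{(l+1)(l+2)}\ge\frac23$.

Since $\sinh t\le t\cosh t$ for $t\geq0$,
$$\mathbb E[\cosh(\Lambda_{k+1}/r)\mid\Lambda_k]\le(1+C/r^2)\cosh(\Lambda_k/r).$$
The maximal inequality for supermartingales gives $\mathbb P(\max_{k\le r^2}\Lambda_k\ge x)\le Ce^{-x/r}$. The same bound holds for the random walk from $0$ with uniform steps in $\{-1,0,1\}$.

Now take an unconditioned tree with root label $0$, and an integer $x\ge r$. Count the vertices of generation at most $r^2$ that are the first on their ancestral line to have label $x$. By criticality, the mean of this count is the probability that the walk hits $x$ by time $r^2$. So it is at most $Ce^{-x/r}$.

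By symmetry and the third point above, the subtree of each such vertex reaches label $2x$ with probability at most $2/x^2$. Hence the tree has a label at least $2x$ within $r^2$ generations with probability at most $Cx^{-2}e^{-x/r}$.

Conditioning costs a factor of at most $3/2$, and only $2(r^2+1)$ side trees are relevant. So $[\omega_\infty]_{r^2}$ has a label at least $3x$ with probability at most $Ce^{-x/r}$. This proves Step 1.

**Step 2: reading the tree from the map.** Let $\omega^{\le j}$ be the component of the root among the vertices of $\omega$ with label at most $j$. We claim that $\omega^{\le j}$ is a function of $B_{j+1}(\Phi(\omega))$.

For finite $\omega$ this follows from the inverse of Schaeffer's bijection [8]. Labels are distances from the root vertex, and each face contributes one tree edge, drawn between two of its vertices by a rule depending only on the labels around that face.

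The same function works for $\omega_\infty$. Each label occurs finitely often in $\omega_\infty$ [7]. So by [15, Proposition 4], cutting $\omega_\infty$ at a sufficiently high generation changes neither $B_{j+1}(\Phi(\omega_\infty))$ nor $\omega_\infty^{\le j}$.

Labels change by at most one along edges. Hence $[\omega]_{r^2}$ has all its labels less than $j$ if and only if $[\omega^{\le j}]_{r^2}$ contains no label $j$, and in that case the two trees coincide.

By Lemma 7, it follows that $\{J\le j\}\in\mathcal F_{\theta_{j+2}}$, so $\tau=\theta_{J+2}$ is a stopping time. Moreover, a history $\eta$ up to time $\tau$ determines the pair $([\omega]_{r^2},B_r(\Phi(\omega)))$ whenever $e(\eta)\subset\Phi(\omega)$, for $\omega$ finite or equal to $\omega_\infty$. So the proof of (9) and (10) applies to the pairs. It bounds their total variation distance by $C\,\mathbb E[P_\tau^2+V_\tau]/n$.

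**Step 3: the moment bound.** The drift of $P_k^2+V_k$ is at most $C\sqrt{P_k}$, and $\{j<J+2\}\in\mathcal F_{\theta_j}$. Using (8), then Hölder's inequality with (12), and then Step 1, we get
$$\mathbb E[P_\tau^2+V_\tau]\le1+C\sum_{j\ge0}\mathbb E\big[P_{\theta_j}^{3/2};\,j<J+2\big]\le1+C\sum_{j\ge0}(j+1)^3\,\mathbb P(J+2>j)^{1/4}\le Cr^4 .$$
This completes the proof of Theorem 1. ∎
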